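\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\eq#1{Eq.~(\ref{#1})}
\newcommand{\secn}[1]{Section~\ref{#1}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}

\vskip 3cm

\centerline{\Large \bf On the high--energy limit of shape functions}

\vskip 3cm

\begin{abstract}

\noindent Power corrections to event shapes are collected in shape
functions, which contain infinitely many nonperturbative parameters.
The known evolution of their first moment is extended here to the whole
function, for thrust and the $C$ parameter. The setting is the planar,
leading--logarithmic soft gluon cascade, with independent hadronization
of color dipoles and exact hadron masses. In the massive, $E$ and $p$
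schemes the shape function is shown to approach, at high energy, a
scaling form that is fixed by perturbation theory. Hadronization enters
only through one scale, common to all these observables, which grows as
$(\ln q)^A/\sqrt{\ln\ln q}$. The exponent is $A = 8 \ln 2 \, N_c/b_0$,
in place of the Salam--Wicke value $4 N_c/b_0$. All the scaling functions
are distributions of angular averages of a single random field, whose
own distribution has a power tail of index exactly $3/2$.

\end{abstract}

\end{titlepage}

\section{Introduction}
\label{intro}

For thirty years, hadronization has limited the accuracy with which
event shapes can be predicted. Close to the two--jet limit it moves an
event shape $e$ by an amount $\epsilon/q$, where $q$ is the total energy
and $\epsilon$ varies from event to event. The distribution of $\epsilon$
is the shape function of Korchemsky and Sterman~\cite{koste}. In the
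picture reviewed by Magnea~\cite{magnea}, this function is independent
of $q$, and its cumulants are free parameters, on which models based on
renormalons or on energy flow give some guidance~\cite{models}. Hadron
masses are treated separately, following Salam and Wicke~\cite{sawi}.
They add to the average of $e$ a term $(\Lambda/q) (\ln q/\Lambda)^A$,
with $A = 4 N_c/b_0$ and $b_0 = (11 N_c - 2 n_f)/3$.

Much has since been learned about the {\it first moment} of the shape
function. Its universality follows from boost invariance~\cite{lee}, and
its mass dependence has an operator description~\cite{mst}. It has been
computed for three--jet events~\cite{caola}, and it receives logarithmic
corrections from soft perturbative gluons~\cite{daho}. Farren-Colloty,
Helliwell, Patel, Salam and Zanoli~\cite{fhpsz} resummed these
logarithms in the planar limit, for massless particles, and found a
decreasing power of $\ln q$. Their numerical results show that the same
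law holds for massive particles in the decay scheme, and fails in the
other schemes. Chen and Li~\cite{chenli} derived the massless anomalous
dimension from light--ray operators and related it to the BFKL
eigenvalue, leaving the other mass schemes open. As far as I know, the
corresponding evolution has not been obtained for higher moments, and
precision studies still use a parametrized shape
function~\cite{hoang}.

In this paper I study the evolution of the whole distribution of
$\epsilon$. The main result, \eq{main}, is that in the massive, $E$ and
$p$ schemes the shape function loses memory of its initial condition. At
high energy it is determined by perturbation theory, up to one overall
scale. The mechanism resembles KNO scaling of multiplicities~\cite{kno}.
The derivation draws on two known ideas: the appearance of BFKL dynamics
in the average yield of soft particles from jets~\cite{mamu,ccsz}, and
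the additive martingale of a branching process~\cite{biggins}.

\section{Soft gluons and shape functions}
\label{shafu}

In the two--jet limit, a soft particle with energy $E$, momentum
$\vec p$ and polar angle $\theta$ with respect to the thrust axis $z$
contributes $F(p)/q$ to $\tau = 1 - T$ or to $C$. For massive particles
$F$ depends on the scheme~\cite{sawi}, as shown in Table~\ref{tab},
where $x = \cos\theta$. In the massive scheme $\tau$ is the sum of the
squared hemisphere masses over $q^2$, and $C$ is defined through Lorentz
invariants~\cite{gama}. In the decay scheme $F$ is the massless weight,
summed over the products of an isotropic decay into two massless
particles and averaged over the decay angles.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{$\tau$} & \multicolumn{3}{c}{$C$} \\
scheme & $F$ & $w$ & $c_w$ & $F$ & $w$ & $c_w$ \\ \hline
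massive & $E - |p_z|$ & $\delta(x)$ & $\frac1\pi$ &
$3 (E - p_z^2/E)$ & $3 - 3 x^2$ & $\frac32$ \\[2pt]
$E$ & $E (1 - |x|)$ & $\delta(x) - |x|$ & $-\frac1\pi$ &
$3 E (1 - x^2)$ & $3 - 9 x^2$ & $-\frac32$ \\[2pt]
$p$ & $|\vec p\,| (1 - |x|)$ & $\delta(x) - 1$ & $\frac1\pi - 1$ &
$3 |\vec p\,| (1 - x^2)$ & $- 6 x^2$ & $-3$
\end{tabular}
\end{center}
\caption{Single--particle weights $F$, the angular weights $w$ derived
in \secn{avera}, and $c_w = \int_0^\pi d\theta \, w/\pi$. In the decay
scheme $w = 0$.}
\label{tab}
\end{table}

Directions will be represented by null vectors $a = (1, \hat a)$, with
$\xi_{ab} = a \cdot b/2$. I make three assumptions. They are those of
Ref.~\cite{fhpsz}, except that the single nonperturbative gluon used
there is replaced by an arbitrary hadronic final state.
\begin{itemize}
\item Gluons between a fixed low scale $\mu_0$ and the scale $\mu$ of
the hardest wide--angle emission are treated in the planar limit, at
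leading logarithmic accuracy. Here $\mu \sim q e$ for distributions, and
$\mu \sim q$ for inclusive quantities. Color dipoles then split
independently, $(ab) \to (ac) + (cb)$, with probability
$dt \, d\Gamma_c$~\cite{bms}, where
\beq
d\Gamma_c = \frac{d\Omega_c}{8\pi} \frac{\xi_{ab}}{\xi_{ac} \xi_{cb}}~,
\qquad
t = \int_{\mu_0}^\mu \frac{dk}{k} \frac{N_c \alpha_s(k)}{\pi}
= \frac{2 N_c}{b_0} \ln \frac{\alpha_s(\mu_0)}{\alpha_s(\mu)}~.
\label{rate}
\eeq
In terms of rapidity and azimuth in a dipole rest frame,
$d\Gamma_c = d\eta \, d\phi/2\pi$.
\item The dipoles present at the scale $\mu_0$ hadronize independently,
each as a pair of lightlike Wilson lines. The distribution of hadrons is
Lorentz covariant, and thus invariant under boosts along the dipole axis
and rotations around it. The total transverse mass in a unit rapidity
interval has finite moments, and some hadrons are massive. Spectra and
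correlations within a dipole are otherwise arbitrary.
\item The recoil of the two partons is linear in the hadron
momenta~\cite{caola}.
\end{itemize}
To make the last point explicit, set $\xi = \xi_{ab}$ and decompose a
hadron momentum as
\beq
p = z_a a + z_b b + p_\perp~, \qquad
z_{a,b} = \frac{m_\perp {\rm e}^{\pm y}}{2 \sqrt\xi}~,
\label{sudak}
\eeq
where $m_\perp$ is the transverse mass. Let $\ell_a(p)$ be the linear
function tangent to the massive--scheme weight at $p = a$. A hadron with
$y > 0$ takes its transverse momentum from $a$, and changes $q e$ by
\beq
\widehat F(p) = F(p) - z_a F(a) - z_b F(b) - \ell_a(p_\perp)~.
\label{recoil}
\eeq
For $y < 0$, $\ell_a$ is replaced by $\ell_b$. The shift $\epsilon$ is
the sum of $\widehat F$ over the hadrons of all dipoles, and the shape
function $f(\epsilon, t)$ is its distribution. Recoil cancels in the
difference between two schemes, so such differences do not depend on the
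third assumption.

Separating the hardest emission, one finds that
$G_{ab} = \av{{\rm e}^{i z \epsilon}}$, for a cascade started by the
dipole $(ab)$, obeys the Banfi--Marchesini--Smye equation~\cite{bms},
\beq
\partial_t G_{ab} = \int d\Gamma_c \left[ G_{ac} G_{cb} - G_{ab} \right]~.
\label{bmseq}
\eeq
Define
\beq
(K M)_{ab} = \int d\Gamma_c \left[ M_{ac} + M_{cb} - M_{ab} \right]~,
\quad
B(M, M')_{ab} = \int d\Gamma_c \, M_{ac} M'_{cb}~.
\eeq
The moments $M_k(t) = \av{\epsilon^k}$ are then given by
\beq
M_k(t) = {\rm e}^{t K} M_k(0) + \sum_{j = 1}^{k - 1} \binom{k}{j}
\int_0^t ds \, {\rm e}^{(t - s) K} B \big( M_j(s), M_{k - j}(s) \big)~.
\label{duham}
\eeq

Stereographic projection maps this cascade onto Mueller's dipole
model~\cite{hatta}, from which I take two standard facts~\cite{dipole}.
First, ${\rm e}^{t K} M$ is the average of the sum of $M$ over the set
$\cD_t$ of dipoles present at time $t$, so that ${\rm e}^{t K}$ preserves
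inequalities. Second, for any direction $n$ and
$0 < {\rm Re}\,\gamma < 1$,
\beq
\cE_{\gamma, n} = \left( \frac{\xi_{ab}}{\xi_{an} \xi_{nb}} \right)^\gamma
\quad \mbox{satisfies} \quad
{\rm e}^{t K} \cE_{\gamma, n} = {\rm e}^{t \chi(\gamma)} \cE_{\gamma, n}~,
\label{eigen}
\eeq
with $\chi(\gamma) = 2\psi(1) - \psi(\gamma) - \psi(1 - \gamma)$. Two
values will matter,
\beq
\chi_0 \equiv \chi(1/2) = 4 \ln 2~, \qquad
\chi(3/4) = 6 \ln 2 = \tfrac32 \chi_0~.
\label{twoval}
\eeq

The result can now be stated. For an angular weight $w$, let
\beq
\Phi_n = \frac{\cE_{1/2, n}}{\pi}~, \quad
\Phi[w] = \int \frac{d\Omega_n}{4\pi} \, w(n) \Phi_n~, \quad
W_s[w] = {\rm e}^{- \chi_0 s} \!\! \sum_{(ab) \in \cD_s} \!\! \Phi[w]_{ab}~,
\label{marti}
\eeq
where the time $s$ runs down from the hard scale. The random variable
$W_s[w]$ is purely perturbative, and contains no parameters. Let also
\beq
\cN(t) = \pi \int_0^\infty \frac{d\nu}{1 + \nu^2} \,
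{\rm e}^{t \chi(1/2 + i\nu)} \simeq
\sqrt{\frac{\pi^3}{56 \, \zeta(3) \, t}} \; {\rm e}^{\chi_0 t}
\qquad (t \to \infty)~.
\label{norm}
\eeq
{\it Under the three assumptions above, $W_s[w]$ has a limit $W[w]$ as
$s \to \infty$, and there is a single constant $\Lambda_m > 0$ such that,
for all the observables of Table~\ref{tab},}
\beq
\lim_{t \to \infty} \av{ \left( \frac{\epsilon}{\Lambda_m \cN(t)} - W[w]
\right)^2 } = 0~.
\label{main}
\eeq
In particular, if $\varphi_w$ is the distribution of $W[w]$, then in the
sense of convergence in distribution
\beq
f(\epsilon, t) \simeq \frac{1}{\Lambda_m \cN(t)} \,
\varphi_w \! \left( \frac{\epsilon}{\Lambda_m \cN(t)} \right)~.
\label{scaling}
\eeq

The next three sections derive \eq{main}. The sign $\lesssim$ denotes an
inequality up to a constant independent of the dipole and of the
evolution times. Dipoles with an end exactly on the equator $x = 0$ occur
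with probability zero, and are ignored. I will often use a consequence
of \eq{norm},
\beq
\frac{\cN(t - s)}{\cN(t)} \lesssim \sqrt{1 + s} \; {\rm e}^{- \chi_0 s}~,
\qquad
\lim_{t \to \infty} \frac{\cN(t - s)}{\cN(t)} = {\rm e}^{- \chi_0 s}~.
\label{ratio}
\eeq

\section{Hadronization of a single dipole}
\label{singl}

The first task is to bound the initial condition. For thrust, the
position of the dipole with respect to the equator is measured by
\beq
\sigma = \frac{2 a_z b_z}{a \cdot b} \geq - 1~.
\eeq
The component of $\hat z$ transverse to $a$ and $b$ has length
$\sqrt{1 + \sigma}$. For $y > 0$, \eq{recoil} can be written as
\beq
\widehat F(p) = \left[ F(p) - \ell_a(p) \right]
- z_b \left[ F(b) - \ell_a(b) \right]~,
\eeq
and $a \cdot p = z_b \, a \cdot b = \sqrt\xi \, m_\perp {\rm e}^{-y}$.
There are three cases.
\begin{itemize}
\item For $C$ in the massive scheme,
$|F - \ell_a| = 3 (p_z - a_z E)^2/E \leq 6 \, a \cdot p$. Together with
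the same bound for $b$, this gives
\beq
|\widehat F| \lesssim \sqrt\xi \, m_\perp {\rm e}^{-|y|}~.
\label{boundc}
\eeq
\item For $\tau$ in the massive scheme,
$|F - \ell_a| = 2 |p_z| \, \theta(- a_z p_z) \leq a \cdot p/|a_z|$,
because $a \cdot p$ stays nonnegative when $p_z$ is reversed. Define
$y_0$ by ${\rm e}^{2 y_0} = |b_z/a_z|$. Then
$|\widehat F| \leq 2 m_\perp |\sigma|^{-1/2} {\rm e}^{\mp (y - y_0)}$,
for recoil against $a$ or $b$ respectively. For $\sigma > 0$ one has
$\ell_a = \ell_b$, so both bounds hold. The triangle inequality also
gives
\[
|\widehat F| \leq 2 \min \left( z_a |a_z|, z_b |b_z| \right)
+ 2 |p_{\perp z}| \leq m_\perp \big( \sqrt{|\sigma|}
+ 2 \sqrt{1 + \sigma} \, \big)~.
\]
For $\sigma < 0$, this last bound covers the rapidities between $0$ and
$y_0$, since then $|a_z|, |b_z| \leq 2 \sqrt\xi$ and
${\rm e}^{|y_0|} \leq 2 |\sigma|^{-1/2}$. Altogether,
\beq
|\widehat F| \lesssim m_\perp \min \big( 1, |\sigma|^{-1/2}
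{\rm e}^{- |y - y_0|} \big)~.
\label{boundt}
\eeq
\item The same estimates apply to the decay scheme, since they are
linear in $a \cdot p$, $b \cdot p$ or $m_\perp$, and the transverse
momenta of the decay products add up to at most $m_\perp$. The $E$ and
$p$ schemes differ from the massive one by a bounded multiple of
$E - |\vec p\,| \leq m^2/E$. This difference obeys \eq{boundc}, because
$\sqrt\xi E \geq m_\perp \cosh y - |p_\perp| \geq
m^2 \cosh y/(2 m_\perp)$.
\end{itemize}
Now divide the $y$ axis into unit intervals. By boost invariance, the
transverse mass has the same distribution in each of them, and
Minkowski's inequality gives
\beq
\av{|\epsilon|^k}^{1/k}_{t = 0} \lesssim \sqrt\xi +
\ln \big( 1 + |\sigma|^{-1/2} \big)~,
\label{mink}
\eeq
with a constant depending on $k$. The logarithm is needed only for
thrust.

Both terms can be compared with eigenfunctions of $K$. The
four--velocities along the dipole axis are
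$u(y) = ({\rm e}^y a + {\rm e}^{-y} b)/(2 \sqrt\xi)$, and one has
\beq
\int \frac{dy}{u(y) \cdot n} = \frac{\pi^2}{2} \Phi_n~, \qquad
\Phi[\delta] = \frac{1}{\pi^2} \int \frac{dy}{\sqrt{1 + u_z^2(y)}}~.
\label{xray}
\eeq
Here $|u_z|/\sqrt{|\sigma|}$ equals $\cosh(y - y_0)$ or
$|\sinh(y - y_0)|$, according to the sign of $\sigma$. Hence
$\Phi[\delta]$ lies between two constant multiples of the logarithm in
\eq{mink}. Further, the angular average of $\cE_{\gamma, n}$ is
proportional to the Legendre function $P_{\gamma - 1}(2/\xi - 1)$, and
\beq
\Phi[1] = P_{-1/2} \left( \frac2\xi - 1 \right) =
\frac{\sqrt\xi}{{\rm AGM}(1, \sqrt\xi)}~, \qquad
\xi^{1/2} \leq \Phi[1] \leq \xi^{1/4}~,
\label{agm}
\eeq
where AGM is the arithmetic--geometric mean. Setting
$\bar\Phi = \Phi[1] + \Phi[\delta]$, and noting that
$\xi \leq 1/|\sigma|$, one concludes that
\beq
\av{\epsilon^2}^{1/2}_{t = 0} \lesssim \bar\Phi \lesssim |\sigma|^{-1/8}~.
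\label{init}
\eeq

\section{The average shift}
\label{avera}

The aim of this section is to show that
\beq
|M_1(t)| \lesssim \cN(t) \, \bar\Phi~, \qquad
\lim_{t \to \infty} \frac{M_1(t)}{\Lambda_m \cN(t)} = \Phi[w]~.
\label{mean}
\eeq
Write $F = F_{\rm dec} + g$, where $F_{\rm dec}$ is the decay--scheme
weight. Then $\epsilon = \epsilon_{\rm dec} + \sum g(p)$, and all the
recoil is in the first term.

Transverse recoil vanishes on azimuthal average, so the average of
$\epsilon_{\rm dec}$ is that of a boost invariant distribution of
massless particles. For this case it was shown in Ref.~\cite{fhpsz} that
the cascade multiplies both the transverse momentum per unit rapidity of
a dipole and its longitudinal recoil by $\exp[- 4 (1 - \ln 2) t]$. By
\eq{init}, this term obeys the bound in \eq{mean} and does not contribute
to the limit.

The function $g$ vanishes for massless particles. For massive ones,
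$g/m$ is a function on the hyperbolic space of four--velocities
$u = p/m$. With $\sinh\rho = |p_\perp|/m$, the metric of this space is
$d\rho^2 + \cosh^2\!\rho \, dy^2 + \sinh^2\!\rho \, d\phi^2$. Let
$h_\nu(u)$ be an eigenfunction of the Laplacian with eigenvalue
$-(1 + 4\nu^2)$, decaying exponentially in $|y|$. Its integral over $y$
and $\phi$ is an eigenfunction of
$\partial_\rho^2 + 2 \coth 2\rho \, \partial_\rho$, regular at
$\rho = 0$, and is therefore proportional to
$P_{-1/2 + i\nu}(\cosh 2\rho)$. The hadron spectrum generated by $(ab)$
is uniform in $y$ and $\phi$ at any $t$, so that
\beq
\av{\sum m \, h_\nu(u)} = \cL(\nu, t) \int dy \, h_\nu \big( u(y) \big)~,
\label{meanval}
\eeq
where, summing over massive species $i$,
\beq
\cL(\nu, t) = \sum_i m_i \int d\rho \, \frac{d N_i(t)}{dy \, d\rho} \,
P_{-1/2 + i\nu}(\cosh 2\rho)~.
\eeq
For $h_\nu = (u \cdot n)^{-1 - 2 i \nu}$, the integral in \eq{meanval} is
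a nonzero multiple of $\cE_{1/2 + i\nu, n}$. Thus \eq{eigen} implies
\beq
\cL(\nu, t) = {\rm e}^{t \chi(1/2 + i\nu)} \cL(\nu, 0)~, \qquad
|\cL(\nu, 0)| \leq \cL(0, 0) \equiv \Lambda_m~.
\label{levol}
\eeq
This defines $\Lambda_m$, which is positive and finite because
$0 < P_{-1/2} \leq 1$. The evolution is diagonal in $\nu$. It therefore
mixes different values of $|p_\perp|/m$, unlike the one--loop equation
of Ref.~\cite{mst}.

Two special cases of $g$ can be treated at once. Let $\cosh r = E/m$ and
$\sinh\zeta = p_z/m$. The first case is $g = E - |\vec p\,| =
m {\rm e}^{-r}$. The second is massive--scheme thrust: the average of
$\sum |k_z|$ over the decay is $m \cosh 2\zeta/(2 \cosh\zeta)$, which
gives $g = m {\rm e}^{-2|\zeta|}/(2 \cosh\zeta)$. In both cases an
elementary Fourier integral yields
\beq
\frac{g}{m} = \frac{2}{\pi} \int_0^\infty \frac{d\nu}{1 + \nu^2} \, h_\nu~,
\qquad
h_\nu = \frac{\sin 2\nu r}{2\nu \sinh r} \quad \mbox{or} \quad
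h_\nu = \frac{\cos 2\nu\zeta}{2 \cosh\zeta}~.
\label{twog}
\eeq
These are eigenfunctions of the Laplacian, with $|h_\nu| \leq h_0$.
Moreover
\beq
h_0 = \int \frac{d\Omega_n}{4\pi} \frac{w(n)}{u \cdot n}~, \qquad
w = 1 \quad \mbox{or} \quad w = \delta(x)~,
\eeq
so that $\int dy \, h_0 = \pi^2 \Phi[w]/2$, by \eq{xray}. Using
Eqs.~(\ref{meanval}) and (\ref{levol}) one finds
$\av{\sum g} \leq \Lambda_m \cN(t) \Phi[w]$. The ratio of the two sides
tends to one, because $\chi(1/2 + i\nu) = \chi_0 - 14 \zeta(3) \nu^2 +
\ldots$ decreases with $|\nu|$. This is \eq{mean} for these two cases.

Next, let $g = (E - |\vec p\,|) \, w(\vec v)$, where $w$ is a bounded
function of the velocity $\vec v = \vec p/E$, continuous at
$|\vec v| = 1$. The bound in \eq{mean} follows by comparison with
$w = 1$. To find the limit, regard the spectrum, weighted with
$(E - |\vec p\,|)/(\Lambda_m \cN)$, as a positive measure of bounded mass
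on the closed ball $|\vec v| \leq 1$. Any limit point of these measures
has two properties.
\begin{itemize}
\item It is supported on the sphere $|\vec v| = 1$. Indeed,
${\rm e}^{-2r}$ has an expansion like the first one in \eq{twog}, with
$1/(1 + \nu^2)$ replaced by $32 \nu^2/[(1 + 4\nu^2)(9 + 4\nu^2)]$. This
vanishes at $\nu = 0$, so the integral of ${\rm e}^{-r}$ against the
measure tends to zero.
\item It integrates $1/(u' \cdot n)$ to $\Phi[1/(u' \cdot n)]$, for every
four--velocity $u'$. To see this, apply the first special case in the
rest frame of $u'$, with $\cosh r' = u \cdot u'$. The test function
${\rm e}^{r - r'}$ is continuous on the closed ball, with boundary value
$1/(u' \cdot n)$.
\end{itemize}
Expanding in $\vec u\,'$ generates all polynomials in $\hat n$. The limit
point is therefore unique, and equal to $\Phi_n d\Omega_n/4\pi$. This
gives \eq{mean}, with $w(n)$ the boundary value of $w(\vec v)$.

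It remains to identify the weights. For thrust, the $E$ and $p$ schemes
are obtained from the massive one by subtracting $|x| (E - |\vec p\,|)$
and $E - |\vec p\,|$ respectively. For $C$, the massless weight is
$2 E [1 - P_2(x)]$. The energy of the decay products is distributed in
the angle $\alpha$ to the parent as $(1 - v \cos\alpha)^{-3}$, with
$v = |\vec v|$. Averaging $P_2$ with this distribution gives, in the $E$
scheme,
\beq
g = \frac32 (1 - 3 x^2) \, E \left[ \frac{1 - v^2}{v^2} -
\frac{(1 - v^2)^2}{v^3} \, {\rm artanh}\, v \right]~.
\eeq
The bracket is bounded, and behaves as $2 (1 - v)$ for $v \to 1$, so
$w = 3 - 9 x^2$. The massive and $p$ schemes add to $w(\vec v)$ the terms
$3 x^2 (1 + v)$ and $- 3 (1 - x^2)$. This completes Table~\ref{tab} and
the derivation of \eq{mean}.

\section{Fluctuations and the scaling limit}
\label{fluct}

The scaling law holds because the fluctuations of $\epsilon$ are
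generated early in the cascade. To show this, I bound the source of
fluctuations by an eigenfunction of $K$ that grows more slowly than
$\cN^2$. A suitable choice is
\beq
\Psi = \int \frac{d\Omega_n}{4\pi} \left[ \delta(x) + |x|^{-1/2} \right]
\cE_{3/4, n}~, \qquad
{\rm e}^{t K} \Psi = {\rm e}^{3 \chi_0 t/2} \, \Psi~,
\label{psidef}
\eeq
which is finite for the primary dipole. The required inequality is
\beq
\bar\Phi^2 + B(\bar\Phi, \bar\Phi) \lesssim |\sigma|^{-1/4} \lesssim \Psi~.
\label{key}
\eeq

For the first half, use \eq{init}, and take the emitted gluon along
$c = u(\eta) + e_\perp(\phi)$, with $e_\perp$ a unit transverse vector
(the normalization of $c$ drops out of $\sigma$). Then
\beq
\sigma_{ac} \sigma_{cb} = 4 \sigma c_z^2~, \qquad
c_z = u_z(\eta) + \sqrt{1 + \sigma} \cos\phi~.
\eeq
The azimuthal average of $|1 + k \cos\phi|^{-1/4}$ is bounded for all
real $k$. It follows that
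\beq
B(\bar\Phi, \bar\Phi) \lesssim |\sigma|^{-1/8}
\int \frac{d\eta}{|u_z(\eta)|^{1/4}} \leq |\sigma|^{-1/4}
\int \frac{d\eta}{|\sinh\eta|^{1/4}}~,
\eeq
and the last integral converges.

For the second half, suppose $\kappa \equiv |a_z| \leq |b_z|$, so that
$|\sigma|^{-1/4} \leq \xi^{1/4} \kappa^{-1/2}$. If
$\kappa \leq \sqrt\xi$, keep in \eq{psidef} only the arc of the equator
of length $\kappa$ nearest to $a$. There $\xi_{an} \lesssim \kappa^2$ and
$\xi_{nb} \lesssim \xi$, whence $\Psi \gtrsim \kappa^{-1/2}$. If
$\kappa > \sqrt\xi$, keep only the disc of radius $\sqrt\xi$ around $a$.
There $\cE_{3/4, n} \gtrsim \xi^{-3/4}$ and $|x| \leq 2\kappa$, whence
$\Psi \gtrsim \xi^{1/4} \kappa^{-1/2}$. This establishes \eq{key}.

The main result now follows in three steps.
\begin{itemize}
\item Inserting Eqs.~(\ref{init}), (\ref{mean}) and (\ref{key}) in
\eq{duham}, and using \eq{ratio}, one gets
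\beq
M_2(t) \lesssim \left[ {\rm e}^{3 \chi_0 t/2} + \int_0^t ds \,
{\rm e}^{3 \chi_0 s/2} \cN^2(t - s) \right] \Psi \lesssim \cN^2(t) \, \Psi~.
\label{second}
\eeq
\item By \eq{eigen}, $W_s[w]$ is a martingale: its average over the later
evolution equals its present value. The argument leading to \eq{second}
also applies when each dipole contributes the fixed amount $\bar\Phi$,
with $\cN(t)$ replaced by ${\rm e}^{\chi_0 t}$. Hence
$\av{W_s[1 + \delta]^2}$ is bounded in $s$, and so is $\av{W_s[w]^2}$,
since $|\Phi[w]| \lesssim \bar\Phi$. By the martingale convergence
theorem, $W_s[w]$ converges in mean square to a limit $W[w]$.
\item Fix $s$, and let $\bar\epsilon_s$ be the average of $\epsilon$ at
fixed $\cD_s$, that is, the sum of $M_1(t - s)$ over $\cD_s$. By
Eqs.~(\ref{ratio}) and (\ref{mean}), the ratio
$\bar\epsilon_s/(\Lambda_m \cN(t))$ tends to $W_s[w]$ as $t \to \infty$.
It is dominated by a multiple of $W_s[1 + \delta]$, so the limit holds in
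mean square. The dipoles of $\cD_s$ evolve independently, so their
variances add, and \eq{second} gives
\beq
\limsup_{t \to \infty} \frac{\av{(\epsilon - \bar\epsilon_s)^2}}{\cN^2(t)}
\leq \limsup_{t \to \infty} \frac{{\rm e}^{s K} M_2(t - s)}{\cN^2(t)}
\lesssim {\rm e}^{- \chi_0 s/2} \, \Psi~.
\label{forget}
\eeq
Letting $s \to \infty$ proves \eq{main}.
\end{itemize}
The fluctuations of hadronization itself, including all correlations
within a dipole, enter only through $M_2(0)$. Their contribution to
\eq{second} is suppressed at least by a factor
$t \, {\rm e}^{- \chi_0 t/2}$.

\section{The scaling functions}
\label{scafu}

The mean of $W[w]$ is $\Phi[w]$. For the primary dipole
$\Phi_n = 2/(\pi \sin\theta)$, and the mean is the number $c_w$ of
Table~\ref{tab}. The variance is the sum of the squared jumps of the
martingale,
\beq
{\rm Var} \, W[w] = \int_0^\infty ds \, {\rm e}^{s (K - 2 \chi_0)}
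\int d\Gamma_c \, \big( \Phi[w]_{ac} + \Phi[w]_{cb} - \Phi[w]_{ab} \big)^2~.
\label{varia}
\eeq
It is strictly positive, since $K \Phi[w] = \chi_0 \Phi[w] \neq 0$. The
width of the shape function thus remains comparable with its mean,
although the number of contributing dipoles grows without bound.

For $C$, and for differences between the three schemes of
Table~\ref{tab}, the logarithm in \eq{mink} and the term $\delta(x)$ are
absent, so $\bar\Phi$ can be replaced by $\Phi[1]$. From \eq{agm},
\beq
B(\Phi[1], \Phi[1]) \leq \xi \int \frac{d\Omega_c}{8\pi}
(\xi_{ac} \xi_{cb})^{-3/4} \lesssim \xi^{1/2} \leq \Phi[1]~.
\label{bphi}
\eeq
Induction in \eq{duham} then gives $|M_k| \lesssim \cN^k \Phi[1]$ for
each $k$. All rescaled moments therefore converge, and by dominated
convergence their limits $m_k = \av{W[w]^k}$ obey
\beq
m_1 = \Phi[w]~, \qquad
m_k = \frac{1}{k \chi_0 - K} \sum_{j = 1}^{k - 1} \binom{k}{j}
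B(m_j, m_{k - j})~.
\label{recur}
\eeq
The resolvent is positive, and divides $\Phi[1]$ by $(k - 1) \chi_0$, so
\eq{bphi} implies $|m_k| \leq k! \, ({\rm const})^k \Phi[1]$. The moments
thus determine $\varphi_w$. In these cases \eq{recur} replaces the whole
sequence of free parameters $\lambda_k$ of Refs.~\cite{koste,magnea} with
$\Lambda_m$.

The second moment can be made explicit for $w = 1$. Let
\beq
R_l(\nu) = {}_4F_3 \left( -l, l + 1, \tfrac12 + i\nu, \tfrac12 - i\nu;
1, 1, 1; 1 \right)~.
\eeq
The integral $\int_0^1 d\xi \, \xi^{k - 1} P_{\gamma - 1}(2/\xi - 1) =
\Gamma(k + \gamma) \Gamma(k + 1 - \gamma)/k!^2$ gives
\beq
\int_0^1 \frac{d\xi}{\xi} \, P_l(1 - 2\xi) \,
P_{-1/2 + i\nu} \left( \frac2\xi - 1 \right) =
\frac{\pi R_l(\nu)}{\cosh\pi\nu}~.
\label{wilson}
\eeq
Now $2 B(\Phi[1], \Phi[1])/\xi$ is the convolution of $\Phi[1]/\xi$ with
itself on the sphere, and hence
\beq
2 B(\Phi[1], \Phi[1]) = \pi^2 \xi \sum_{l = 0}^\infty (2l + 1) R_l^2(0) \,
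P_l(1 - 2\xi)~.
\label{conv}
\eeq
The resolvent in \eq{recur} is diagonalized by the Mehler--Fock
transform, that is, by expanding in $P_{-1/2 + i\nu}(2/\xi - 1)$ with
measure $\nu \tanh\pi\nu \, d\nu$. Using \eq{wilson} again, one finds for
the primary dipole
\beq
\av{W[1]^2} = \int_0^\infty d\nu \,
\frac{2 \pi^3 \nu \sinh\pi\nu}{\cosh^2\pi\nu} \,
\frac{V(\nu)}{8 \ln 2 - \chi(1/2 + i\nu)}~,
\label{width}
\eeq
with $V(\nu) = \sum_l (2l + 1) R_l^2(0) R_l(\nu)$.

This integral can be estimated by hand. Keep the terms $l \leq 5$, and
integrate the rest using the large--$l$ form $R_l \simeq 2 \, {\rm Re}
[(l + \frac12)^{-1 - 2i\nu} \Gamma(-2i\nu)/\Gamma^4(\frac12 - i\nu)]$.
For $\nu = 0, \frac18, \ldots, 1$ one gets
\[
V \simeq 2.57, \ 2.24, \ 1.56, \ 0.98, \ 0.61, \ 0.40, \ 0.28, \ 0.20,
\ 0.16~.
\]
The first value matches the planar triple--pomeron coupling
$7766.68$~\cite{triple}, divided by $\pi^7$. The trapezoidal rule gives
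$1.32$ for the range $\nu < 1$. Without the last denominator, the full
integral would equal \eq{conv} at $\xi = 1$, about $5.67$, of which about
$0.22$ lies at $\nu > 1$. That range adds $0.03$, so that
$\av{W[1]^2} \simeq 1.35$.

Finally, all the variables $W[w]$ are angular averages of one field.
Define $W_s(n)$ as in \eq{marti}, with $\Phi_n$ in place of $\Phi[w]$. It
is a positive martingale, and so has a limit $W(n)$. By Lorentz
invariance, the distribution of $Y_s = W_s(n)/\Phi_n$ depends neither on
$n$ nor on the initial dipole. Let $U_s(z) = 1 - \av{{\rm e}^{- z Y_s}}$.
By \eq{bmseq}, the function $U_s({\rm e}^{\chi_0 s} \Phi_n)$ obeys
$\partial_s U = K U - B(U, U)$.

Project the sphere on a plane, with $n$ at infinity, so that $\Phi_n$ is
proportional to the length of the dipole. For $0 < \beta < 2$ one has
$U_s(z) \leq \min(1, z) \leq z^{\beta/2}$, and hence
\beq
B(U, U) \leq I_\beta z^\beta~, \qquad
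I_\beta = \int \frac{d^2 c}{2\pi} \, |c|^{\beta/2 - 2}
|1 - c|^{\beta/2 - 2} < \infty~.
\label{ibeta}
\eeq
The function $\omega(\beta) = \beta \chi_0 - \chi(\beta/2)$ is strictly
concave. By \eq{twoval} it vanishes at $\beta = 1$ and $\beta = 3/2$, and
it is positive in between. For $\beta$ in that interval, integrating the
equation for $U$ from $U_0 \geq z - z^\beta$ gives
\beq
0 \leq z - U_s(z) \leq \left[ 1 + I_\beta/\omega(\beta) \right] z^\beta~.
\eeq
The $Y_s$ are therefore uniformly integrable, and converge in the mean to
a limit $Y$. One may then exchange the limit with the angular integral,
\beq
W[w] = \int \frac{d\Omega_n}{4\pi} \, w(n) \, W(n)~, \qquad W(n) \geq 0~.
\label{field}
\eeq

In the limit, $U$ obeys $\chi_0 z U' = K U - B(U, U)$. For
$0 < {\rm Re}\,\beta < 1$ its Mellin transform is
$\int dz \, z^{- \beta - 1} U = - \Gamma(-\beta) \av{Y^\beta}$, and the
equation becomes
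\beq
\av{Y^\beta} = \frac{1}{\Gamma(-\beta) \, \omega(\beta)}
\int_0^\infty \frac{dz}{z^{1 + \beta}} \, B(U, U)~.
\eeq
By \eq{ibeta}, the integral is analytic for $0 < {\rm Re}\,\beta < 2$,
and it is positive for real $\beta$. The zero of $\omega$ at $\beta = 1$
cancels against the pole of $\Gamma$, so the first real singularity is a
simple pole at $\beta = 3/2$. The Mellin transform of a positive measure
converges up to its first real singularity~\cite{widder}. There are no
other singularities on the line ${\rm Re}\,\beta = 3/2$, because
${\rm Re}\,\chi(3/4 + i\nu) < \chi(3/4)$ for $\nu \neq 0$. Ikehara's
theorem~\cite{widder}, applied to the increasing function
$\av{Y^2 \theta(z - Y)}$, then shows that this function grows as
$z^{1/2}$. It follows that
\beq
{\rm Prob} \, (Y > z) \simeq {\rm const} \times z^{-3/2} \qquad
(z \to \infty)~.
\label{tail}
\eeq
Power tails of this kind are familiar for multiplicative
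cascades~\cite{tails}. Here \eq{twoval} fixes the index exactly. The
field has infinite variance in any fixed direction, while its averages
with the weights of Table~\ref{tab} have the finite variance of
\eq{varia}.

\section{Phenomenology}
\label{pheno}

The first consequence concerns averages. Eqs.~(\ref{rate}) and
(\ref{main}) give
\beq
\av{\epsilon} \simeq c_w \Lambda_m \cN(t) \propto c_w \,
\frac{(\ln \mu/\Lambda)^A}{\sqrt{\ln\ln \mu/\Lambda}}~, \qquad
A = \frac{8 \ln 2 \, N_c}{b_0}~,
\label{expo}
\eeq
so that $A \simeq 2.17$ for $N_c = 3$ and five flavors. The dependence on
the observable agrees with Ref.~\cite{sawi}, which is a check of
Table~\ref{tab}. Subtracting the $E$--scheme value from $c_w$ and
multiplying by $\pi/2$, one gets $1 - \pi/2$ and $- 3\pi/4$ for $\tau$
and $C$ in the $p$ scheme, $1$ for the sum of the jet masses, and $1/2$
and $3\pi/4$ in the decay scheme. These are the coefficients
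$\gamma_{\cal V}$ of that paper.

The exponent is different, and the difference is accounted for by angular
ordering, on which coherent branching is based. If each end of a dipole
of small angle $\vartheta$ radiates only inside the cone
$\vartheta' < \vartheta$, the eigenvalue $\chi(\gamma)$ is replaced by
$2 \int_0^\vartheta (d\vartheta'/\vartheta')
(\vartheta'/\vartheta)^{2\gamma} = 1/\gamma$. At $\gamma = 1/2$ this
gives $2$ instead of $4 \ln 2$, and reproduces $A = 4 N_c/b_0$. The
replacement is accurate only for $\gamma \to 0$.

A second consequence is a prediction involving hadrons alone. The
quantity $D = q - \sum |\vec p\,| = \sum (E - |\vec p\,|)$ vanishes for
massless partons, is insensitive to recoil, and corresponds to $w = 1$.
The distribution of $D/\av{D}$ therefore tends to $\varphi_1$, and
$\av{D^2}/\av{D}^2$ tends to \eq{width}, about $1.35$. Restricting the
sum to one massive species changes only $\Lambda_m$. Furthermore,
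\eq{main} holds jointly for all observables, and $W[w]$ is linear in $w$.
Table~\ref{tab} then shows that the entire shift of $C$ in the massive
scheme is asymptotically equal, event by event, to the measurable
difference between $C$ in the $E$ and $p$ schemes.

Three limitations should be kept in mind. First, \eq{scaling} is
asymptotic, and $t$ grows very slowly: at LEP, with $\mu_0 = 2$ GeV, it
is about $0.6$. At such energies one should use \eq{bmseq} or
\eq{duham} with a fitted initial condition. Second, in the decay scheme
\eq{main} says only that the shift is small compared with
$\Lambda_m \cN$, and does not determine its distribution. Third,
$\epsilon$ is the part of the hadronization correction that is linear in
the soft momenta, as in Ref.~\cite{koste}. Terms of order $\Lambda^2/k$,
with $k$ the energy of a perturbative gluon, can be correlated with the
perturbative value of $e$. They may contribute to the distribution of $e$
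beyond the first power correction, and I have not computed them. They do
not affect the limiting distribution of $D$, or of other differences
between schemes.

\section{Perspectives}
\label{persp}

Within the framework used to compute the anomalous dimension of the
leading power correction, the whole shape function can be followed to
high energy. In the massive, $E$ and $p$ schemes, the part of the shift
that is due to hadron masses eventually dominates, and its fluctuations
are set by the early, perturbative stage of the cascade. An unknown
function is then reduced to one number, $\Lambda_m$, given by an integral
of the single--hadron spectra.

Several extensions are natural. The derivation applies to a generic
initial dipole, so the limiting distribution of $D$ in three--jet events
is the convolution of two of the distributions found here. It would be
useful to solve \eq{bmseq} numerically at realistic $t$, and to include
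subleading logarithms, which are known to be large for the BFKL
intercept. The planar limit has been taken before the high--energy
limit. At finite $N_c$, overlapping dipoles need not hadronize
independently, and since their number grows with $t$, the size of this
effect is perhaps the main question left open.

\end{document}
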